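\documentclass{article}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\title{A degree version of Burr's conjecture on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a large bounded-degree tree with bipartition classes of sizes $t_1\ge t_2$. We show that Burr's bound $t_1+2t_2$ is also a minimum degree threshold: above it, in a blue/red coloured graph of any order, small monochromatic components are essentially the only obstruction to a monochromatic copy of $T$. We use this to solve the degree version of the Burr--Erd\H{o}s conjecture for bounded-degree trees asymptotically at all densities. If $2/(m+1)<c<2/m$, then minimum degree $cN$ in an $N$-vertex graph forces monochromatic copies of all such trees with up to $(\min\{2c/3,1/m\}-o(1))N$ vertices, and this is best possible. We also prove that every graph which is not Ramsey for $T$ is $(1+o(1))R(T)$-colourable after deleting an $o(1)$ proportion of its vertices, and we answer a question of Katz, Pavez-Sign\'e and Skokan in the negative.
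\end{abstract}

\section{Introduction}

A graph $G$ is \emph{Ramsey} for $H$, written $G\to H$, if a monochromatic copy of $H$ appears in each blue/red colouring of $E(G)$. The Ramsey number $R(H)$ is the least $N$ with $K_N\to H$. Burr and Erd\H{o}s~\cite{BE} conjectured that $R(T)\le 2n-2$ for all $n$-vertex trees $T$. Zhao~\cite{Zhao} proved this for large $n$, and it now follows for all $n$ from the recent proof of the Erd\H{o}s--S\'os conjecture (see~\cite{RS}). If the bipartition classes of $T$ have sizes $t_1\ge t_2$, then two colourings due to Burr~\cite{Burr} give
\begin{equation}\label{eq:burr}
R(T)\ge \max\{2t_1,\,t_1+2t_2\}-1.
\end{equation}
Burr conjectured that equality holds. This is false in general, but for trees of small maximum degree it was proved asymptotically by Haxell, {\L}uczak and Tingley~\cite{HLT}, and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}.

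Schelp~\cite{Schelp} proposed replacing the complete graph in such results by a graph of large minimum degree. Confirming one of his conjectures, Katz, Pavez-Sign\'e and Skokan~\cite{KPS} showed that, for large $n$, a graph on $N=2n-1$ vertices with minimum degree at least $\lfloor 3N/4\rfloor$ is Ramsey for all $n$-vertex trees of bounded degree. This concerns one density. For cycles, Li, Nikiforov and Schelp~\cite{LNS} asked what happens at every density, and White~\cite{White} gave an asymptotic answer (see also~\cite{BLSSW}). We study the corresponding problem for trees.

\begin{question}\label{q:main}
How large a tree of bounded degree must appear monochromatically in every blue/red colouring of an $N$-vertex graph with minimum degree $cN$?
\end{question}

Our answer comes from a structure theorem which places no restriction on the order of the host graph. A monochromatic component plainly cannot contain $T$ if it has fewer than $n$ vertices, or if it is bipartite and both classes have fewer than $t_1$ vertices. Accordingly, with $T$ fixed, call a graph \emph{$\eps$-small} if it has at most $(1+\eps)n$ vertices, or has a bipartition in which both classes have at most $(1+\eps)t_1$ vertices. We show that these are essentially the only obstructions once the minimum degree exceeds $t_1+2t_2$.

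\begin{theorem}\label{thm:structure}
For all $\eps>0$ and $C\ge2$ there are $\alpha>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $T$ be an $n$-vertex tree with classes of sizes $t_1\ge t_2$, and let $G$ be a blue/red coloured graph with no monochromatic copy of $T$ and
\[\delta(G)\ge t_1+2t_2+\eps n.\]
Suppose that $\Delta(T)\le C$, or that $\Delta(T)\le n^\alpha$ and $|G|\le Cn$. Then one can delete at most $\eps n|G|$ edges of $G$ so that every monochromatic component is $\eps$-small.
\end{theorem}

The degree condition is asymptotically best possible. Indeed, take blue cliques on $n-1$ and $t_2-1$ vertices and join them completely in red. This is one of Burr's colourings. It has minimum degree $t_1+2t_2-3$ and no monochromatic $T$, and if $\Delta(T)$ is bounded then its red component is far from being small.

Theorem~\ref{thm:structure} reduces Question~\ref{q:main} to a question about the sizes of components, which we can answer.

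\begin{theorem}\label{thm:density}
For every integer $m\ge2$ and every $\eps>0$ there are $\alpha>0$ and $N_0$ such that the following holds for $N\ge N_0$. If $G$ has $N$ vertices and $\delta(G)\ge(\frac{2}{m+1}+\eps)N$, then $G\to T$ for every tree $T$ with $\Delta(T)\le N^\alpha$ and
\[|T|\le(1-\eps)\min\Big\{\frac Nm,\ \frac{2\delta(G)}3\Big\}.\]
\end{theorem}

For $m\ge3$ the minimum is always $N/m$. The following two colourings show that both terms are needed.

First, take sets $V_1,\dots,V_m$ of size $N/m$, and join consecutive sets completely, alternating between the two colours. Turn each of $V_1$ and $V_m$ into a clique, in the colour not yet used at that set. The minimum degree is $2N/m-1$, and there is no monochromatic tree with $t_1>N/m$. Note that an $n$-vertex tree of maximum degree $\Delta$ can have $t_1\ge(1-1/\Delta)n-1$.

Second, let $n$ be even and $n/2\le y\le n-2$. Take sets with $|V_1|=n/2-1$, $|V_2|=|V_4|=y$ and $|V_3|=n-1-y$, and include all edges except those between $V_1$ and $V_3$ and those between $V_2$ and $V_4$. Colour red the edges inside $V_1$, inside $V_2$, between $V_1$ and $V_4$, and between $V_2$ and $V_3$. Colour the rest blue. Each monochromatic component has $n-1$ vertices or has $V_1$ as a vertex cover, so there is no monochromatic $n$-vertex path. The minimum degree is $3n/2-3$, and as $y$ varies this ranges from about $3/4$ to about $3/5$ of the order. (Compare the colourings for cycles in~\cite{BLSSW,White}.)

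Let $g(c)$ be the supremum of all $\gamma$ such that, for each $\Delta$ and all large $N$, every $N$-vertex graph with minimum degree at least $cN$ is Ramsey for every tree with at most $\gamma N$ vertices and maximum degree at most $\Delta$. The Erd\H{o}s--S\'os theorem gives $g(c)\ge c/2$, and Schelp's conjecture gives $g(c)\ge1/2$ for $c\ge3/4$. Theorem~\ref{thm:density} and the two colourings show that, for every $m\ge2$,
\[g(c)=\min\Big\{\frac{2c}{3},\ \frac1m\Big\}\qquad\text{whenever}\qquad \frac{2}{m+1}<c<\frac2m .\]
When $m\ge7$ we can also remove the error term from the order of the tree.

\begin{theorem}\label{thm:exact}
For all $m\ge7$, $\Delta\ge2$ and $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$. If $G$ has $N\ge m(n-1)+1$ vertices and $\delta(G)\ge(\frac{2}{m+1}+\eps)N$, then $G\to T$ for every $n$-vertex tree $T$ with $\Delta(T)\le\Delta$.
\end{theorem}

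For $\Delta\ge m+2$, the first colouring above, with $m+1$ sets, shows that $2/(m+1)$ cannot be lowered. To see that the bound on $N$ is sharp, suppose that $m$ divides $n-1$ and arrange $m(n-1)$ vertices in an $m\times m$ grid of equal cells. Make each row a red clique, and join distinct cells of each column in blue. All monochromatic components have $n-1$ vertices, and the minimum degree is $(2m-1)N/m^2-1$, where $(2m-1)/m^2>2/(m+1)$.

Our second application is to host graphs with no degree condition at all. Bialostocki and Gy\'arf\'as~\cite{BG} asked when $K_N$ can be replaced in a Ramsey theorem by an arbitrary $N$-chromatic graph, and Garrison~\cite{Garrison} showed that this is possible for stars and some short paths. We prove an approximate version for all large trees of bounded degree.

\begin{theorem}\label{thm:colour}
For all $\Delta\ge2$ and $\eps>0$ there is $n_0$ such that the following holds for every tree $T$ with $n\ge n_0$ vertices and $\Delta(T)\le\Delta$. If a graph $G$ is not Ramsey for $T$, then there is a set $X$ of at most $\eps|G|$ vertices with $\chi(G-X)\le(1+\eps)R(T)$.
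\end{theorem}

The graph $K_{R(T)-1}$ shows that this is asymptotically sharp. It follows that, for large $n$, we have $G\to T$ whenever $G$ has no independent set of size $|G|/((1+\eps)R(T))$, and also whenever $\chi(G)\ge(1+\eps)R(T)$ and $|G|=O(n)$.

Finally, Katz, Pavez-Sign\'e and Skokan~\cite[Question~7.2]{KPS} asked whether $G\to T$ whenever $G$ has $N=\max\{2t_1,t_1+2t_2\}-1$ vertices and $\delta(G)\ge\lfloor3N/4\rfloor+C$, where $C$ depends only on $\Delta(T)$. The answer is no.

\begin{theorem}\label{thm:log}
For infinitely many $n$ there are an $n$-vertex tree $T$ with $\Delta(T)=4$ and a graph $G$ on $N=\max\{2t_1,t_1+2t_2\}-1$ vertices such that $\delta(G)\ge 3N/4+(\ln n)/100$ and $G\not\to T$.
\end{theorem}

We now sketch the proof of Theorem~\ref{thm:structure}. Call a vertex \emph{low} in a colour if its degree in that colour is at most about $t_2$, and \emph{high} if this degree is noticeably more than $n$. Using regularity and linear programming duality, we show that after a few edges are deleted from a $T$-free graph, the components which are not small contain substantially more low vertices than high ones. Pokrovskiy's hyperstability theorem~\cite{Pok} lets us do this in graphs of any order. On the other hand, if $\delta(G)>n+t_2$, then a vertex which is low in one colour is high in the other. These two facts are compatible only if almost all vertices lie in small components.

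The paper is organised as follows. Section~\ref{sec:prelim} lists the tools we need, and Section~\ref{sec:reg} contains the regularity arguments. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure}, Theorems~\ref{thm:density}--\ref{thm:colour} in Section~\ref{sec:main}, and Theorem~\ref{thm:log} in Section~\ref{sec:log}. Section~\ref{sec:remarks} contains some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. A graph is \emph{$T$-free} if it contains no copy of $T$. Colour classes are viewed as spanning subgraphs, so each vertex lies in exactly one red and one blue component. Throughout, $T$ is a tree with $n$ vertices and bipartition classes $S_1,S_2$ of sizes $t_1\ge t_2$. Thus $(n-1)/\Delta(T)\le t_2\le n/2$. Every subgraph of an $\eps$-small graph is $\eps$-small. We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of $b$, and we omit rounding where it does not matter.

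\subsection{Trees}

\begin{lemma}\label{lem:greedy}
\begin{enumerate}[label=\upshape(\roman*)]
\item Every $T$-free graph $F$ has at most $n|F|$ edges.
\item Every bipartite graph with classes $X,Y$ and more than $t_1|X|+t_2|Y|$ edges contains $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
A graph $F$ with more than $n|F|$ edges has a subgraph of minimum degree at least $n$, in which $T$ embeds greedily. For (ii), repeatedly delete vertices of $X$ of degree less than $t_1$ and vertices of $Y$ of degree less than $t_2$. Some edge survives, and we can greedily embed $T$ in what remains, with $S_1$ in $Y$ and $S_2$ in $X$.
\end{proof}

\begin{lemma}\label{lem:cut}
If $0<\beta<1$ and $\beta n\ge2$, then $V(T)$ can be partitioned into at most $3\Delta(T)/\beta$ subtrees, each with at most $\beta n$ vertices.
\end{lemma}
\begin{proof}
Root $T$. While more than $\beta n$ vertices remain, take a deepest vertex whose remaining subtree has more than $\beta n$ vertices, and remove the subtrees rooted at its children. Each round removes at least $\beta n/2$ vertices and creates at most $\Delta(T)$ subtrees. The vertices left at the end form one more subtree.
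\end{proof}

We use the following theorems of Koml\'os, S\'ark\"ozy and Szemer\'edi and of Pokrovskiy.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
Let $1/n\ll\eps,1/\Delta$. Every $n$-vertex graph with minimum degree at least $(1/2+\eps)n$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

\begin{theorem}[\cite{Pok}]\label{thm:hyper}
Let $1/n\ll\eta,1/\Delta$ and $\Delta(T)\le\Delta$. From every $T$-free graph $F$ one can delete at most $\eta n|F|$ edges so that each component has a vertex cover of size at most $3n$.
\end{theorem}

\subsection{Szemer\'edi's regularity lemma}
A pair $(A,B)$ of disjoint vertex sets is \emph{$\xi$-regular} if, whenever $A'\subset A$ and $B'\subset B$ satisfy $|A'|\ge\xi|A|$ and $|B'|\ge\xi|B|$, the densities of $(A',B')$ and $(A,B)$ differ by less than $\xi$. If such a pair has density at least $d$ and $|B'|\ge\xi|B|$, then all but at most $\xi|A|$ vertices of $A$ have at least $(d-\xi)|B'|$ neighbours in $B'$. The next statement follows from the degree form of the regularity lemma~\cite{KS}.

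\begin{theorem}\label{thm:reg}
Let $1/k_0\ll\xi\ll d$. Every sufficiently large graph $F$ has a vertex partition $V_0,V_1,\dots,V_k$, with $k\le k_0$, $|V_0|\le\xi|F|$ and $|V_1|=\dots=|V_k|$, such that the following holds after deleting at most $2d|F|^2$ edges. The vertices of $V_0$ are isolated, each $V_i$ is independent, and each pair $(V_i,V_j)$ with $1\le i<j\le k$ is either empty or $\xi$-regular with density at least $d$.
\end{theorem}

The sets $V_1,\dots,V_k$ are called \emph{clusters}. The \emph{reduced graph} has vertex set $[k]$, and its edges correspond to the non-empty pairs.

\section{Embedding trees using regularity}\label{sec:reg}

In this section we work in one component of a reduced graph. Let
\[1/n\ll\alpha\ll1/k_0\ll\xi\ll d,\gamma\qquad\text{with }\gamma\le 1/12,\]
and suppose $\Delta(T)\le n^\alpha$. Let $\Gamma$ be a connected graph on $[k]$, where $2\le k\le k_0$. Let $K$ be a graph whose vertex set is partitioned into clusters $V_1,\dots,V_k$ of size $\ell\ge n/(2k_0)$. Assume that $(V_i,V_j)$ is $\xi$-regular with density at least $d$ for each $ij\in E(\Gamma)$, and that $K$ has no other edges.

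If $\Gamma$ is not bipartite, let $\mathcal A$ consist of all ordered pairs $(i,j)$ with $ij\in E(\Gamma)$. If $\Gamma$ is bipartite, choose either one of its classes, and let $\mathcal A$ consist of those pairs $(i,j)$ with $ij\in E(\Gamma)$ and $i$ in the chosen class.

The first lemma is a weighted form of {\L}uczak's connected-matching method~\cite{Luczak}. Arguments of this kind are standard for trees (see~\cite{HLT,KPS}), but we include a proof of the form we need.

\begin{lemma}\label{lem:embed}
Suppose that $w:\mathcal A\to[0,1]$ has total weight $1$ and that, for every $i\in[k]$,
\begin{equation}\label{eq:load}
t_1\sum_{j:(i,j)\in\mathcal A}w(i,j)+t_2\sum_{j:(j,i)\in\mathcal A}w(j,i)\le(1-4\gamma)\ell.
\end{equation}
Then $K$ contains $T$.
\end{lemma}
\begin{proof}
Choose $\beta$ with $\alpha\ll\beta\ll1/k_0$. Root $T$ and partition it into \emph{pieces} using Lemma~\ref{lem:cut}. Order the pieces so that the first contains the root of $T$, and the root of each later piece has its parent in an earlier piece.

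Independently for each piece $Q$, pick $(i,j)\in\mathcal A$ with probability $w(i,j)$, and assign $Q\cap S_1$ to $i$ and $Q\cap S_2$ to $j$. The expected number of vertices assigned to $i$ is the left-hand side of~\eqref{eq:load}. Since $\sum_Q|Q|^2\le\beta n^2$, Hoeffding's inequality shows that this number exceeds $(1-3\gamma)\ell$ with probability at most $\exp(-2\gamma^2\ell^2/(\beta n^2))<1/k$. So we may fix an assignment in which every $i$ receives at most $(1-3\gamma)\ell$ vertices.

We modify this assignment to get a homomorphism $\sigma:T\to\Gamma$. For each piece $Q$ in turn we choose an infinite walk $x_0x_1\dots$ in $\Gamma$. For a vertex $u$ at depth $h$ in $Q$ we then set $\sigma(u)=x_h$ and $\sigma^+(u)=x_{h+1}$. The walk is chosen as follows. If the root of $Q$ has a parent $p$, put $x_0=\sigma^+(p)$; otherwise let $x_0$ be the index assigned to the root. Let $x_{2k}$ be the index assigned to the root of $Q$, and from $x_{2k}$ onwards alternate along the edge picked for $Q$.

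We need a walk of length exactly $2k$ from $x_0$ to $x_{2k}$. It suffices to find one of even length at most $2k$, as we can then go back and forth along an edge. If $\Gamma$ is not bipartite, such a walk exists because the bipartite double cover of $\Gamma$ is connected. If $\Gamma$ is bipartite, then inductively $\sigma$ sends $S_1$ to the chosen class and $S_2$ to the other, so $x_0$ and $x_{2k}$ lie in the same class and again such a walk exists.

All children of a vertex $u$ are mapped by $\sigma$ to $\sigma^+(u)$. Moreover, $\sigma$ agrees with the assignment except on vertices of depth less than $2k$ in their piece, and there are at most $3\Delta(T)^{2k+1}/\beta\le\sqrt n$ of these. Hence $|\sigma^{-1}(i)|\le(1-2\gamma)\ell$ for all $i$.

Reserve sets $W_i\subset V_i$ of size $\gamma\ell$ for the roots of the pieces, and embed the pieces in order. When starting a piece, let $U_i$ be the set of vertices of $V_i\setminus W_i$ which are unused at that moment, so that $|U_i|\ge\gamma\ell$. Embed the piece from its root downwards. A vertex $u$ is placed in $W_{\sigma(u)}$ if it is the root of the piece, and in $U_{\sigma(u)}$ otherwise. Its image must be adjacent to the image of its parent, if there is one, and must have at least $(d-\xi)\gamma\ell$ neighbours in each of $W_{\sigma^+(u)}$ and $U_{\sigma^+(u)}$. The first requirement leaves at least $(d-\xi)\gamma\ell$ candidates. At most $2\xi\ell$ of them fail the second, and at most $\beta n\le\xi\ell$ are occupied. So a valid choice always exists.
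\end{proof}

If no such weighting exists, duality provides a cover.

\begin{lemma}\label{lem:cover}
Suppose that $K$ is $T$-free, and let $\lambda=1/(1-4\gamma)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\Gamma$ is not bipartite, then there is a partition $V(K)=I\cup J\cup Z$ such that all neighbours of vertices of $I$ lie in $Z$, and $|J|/n+|Z|/t_2\le\lambda$.
\item If $\Gamma$ is bipartite and $A,B$ are the corresponding classes of $K$, in either order, then $K$ has a vertex cover $A_0\cup B_0$ with $A_0\subset A$, $B_0\subset B$ and $|A_0|/t_1+|B_0|/t_2\le\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii), define $\mathcal A$ using the class of $\Gamma$ which corresponds to $A$. By Lemma~\ref{lem:embed}, every non-negative weighting satisfying~\eqref{eq:load} has total weight less than $1$. By linear programming duality, there are $p_1,\dots,p_k\ge0$ with
\[\ell\sum_i p_i\le\lambda\qquad\text{and}\qquad t_1p_i+t_2p_j\ge1\quad\text{for all }(i,j)\in\mathcal A.\]
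Let $\theta$ be uniformly distributed in $(0,1)$.

(i) Put $V_i$ in $I$ if $p_i\le(1-\theta)/n$, in $Z$ if $p_i\ge1/n+\theta t_1/(nt_2)$, and in $J$ otherwise. If $V_i\subset I$ and $ij\in E(\Gamma)$, then
\[t_2p_j\ge1-\frac{(1-\theta)t_1}{n}=\frac{t_2+\theta t_1}{n},\]
so $V_j\subset Z$. Let $q_i$ be $0$, $1/n$ or $1/t_2$ according as $V_i$ is put in $I$, $J$ or $Z$. If $p_i\le1/n$, then $q_i=1/n$ with probability $np_i$, and $q_i=0$ otherwise. If $p_i>1/n$, then $q_i$ is $1/n$ or $1/n+t_1/(nt_2)$, and takes the latter value with probability at most $(p_i-1/n)nt_2/t_1$. In both cases $\mathbb E[q_i]\le p_i$. Hence some $\theta$ gives $|J|/n+|Z|/t_2=\ell\sum_iq_i\le\lambda$.

(ii) Put a cluster $V_i\subset A$ in $A_0$ if $t_1p_i\ge\theta$, and put a cluster $V_j\subset B$ in $B_0$ if $t_2p_j\ge1-\theta$. This always gives a vertex cover, and the expected value of $|A_0|/t_1+|B_0|/t_2$ is at most $\ell\sum_ip_i\le\lambda$.
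\end{proof}

\section{Structure}\label{sec:structure}

Given $\eps>0$, call a vertex of a graph \emph{low} if its degree is at most $t_2+\eps n$, and \emph{high} if its degree is more than $(1+\eps)n$. For a set $U$ of vertices, let $L(U)$ and $H(U)$ be the numbers of low and high vertices in $U$. An $\eps$-small graph has no high vertices.

\begin{lemma}\label{lem:onecolour}
Let $1/n\ll\alpha\ll\eta,\eps,1/C\le1$, and let $F$ be a $T$-free graph. Suppose that $\Delta(T)\le C$, or that $\Delta(T)\le n^\alpha$ and $|F|\le Cn$. Then there are a spanning subgraph $F'\subset F$ with $e(F')\ge e(F)-\eta n|F|$, and a union $W$ of components of $F'$, such that every component outside $W$ is $\eps$-small and, in $F'$,
\[L(W)-H(W)\ge\eps|W|/8.\]
\end{lemma}
\begin{proof}
Let $C'=\max\{C,24/\eps\}$. If $\Delta(T)\le C$, begin by applying Theorem~\ref{thm:hyper} to delete at most $\eta n|F|/2$ edges. In either case, each component now has at most $C'n$ vertices or has a vertex cover of size at most $3n$. We treat each component $F_0$ separately. If $|F_0|\le n$, then it is already $\eps$-small.

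\medskip\noindent\textbf{Case 1.} $|F_0|>C'n$.

Let $X$ be a vertex cover with $|X|\le3n$, and let $Y$ be the set of vertices of $F_0-X$ which are not low. At least $(t_2+\eps n)|Y|$ edges join $X$ to $Y$. Lemma~\ref{lem:greedy}(ii) gives $\eps n|Y|\le t_1|X|$, so $|Y|\le3n/\eps$. Thus at most $6n/\eps$ vertices of $F_0$ are not low, and
\[L(F_0)-H(F_0)\ge|F_0|-12n/\eps\ge|F_0|/2.\]
We put $F_0$ in $W$.

\medskip\noindent\textbf{Case 2.} $n<|F_0|\le C'n$.

Choose $\alpha\ll1/k_0\ll\xi\ll d\ll\eta/C'$ and apply Theorem~\ref{thm:reg} to $F_0$. This deletes at most $\eta n|F_0|/2$ edges and gives clusters of size at least $n/(2k_0)$. Isolated vertices are $\eps$-small. So consider a component $\Gamma$ of the reduced graph with at least one edge, and let $K$ be the graph on its clusters. If $K$ is $\eps$-small, then so are its components. Otherwise we put $K$ in $W$, and it suffices to prove that $L(K)-H(K)\ge\eps|K|/8$. Apply Lemma~\ref{lem:cover} with $\gamma=\eps/12$, so that $\lambda\le1+\eps/2$.

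Suppose first that $\Gamma$ is not bipartite. Vertices of $I$ have degree at most $|Z|\le\lambda t_2$, so they are low. Vertices of $J$ have degree at most $|J|+|Z|\le\lambda n$, so they are not high. Using $t_2\le n/2$ and $|K|>(1+\eps)n$, we get
\[L(K)-H(K)\ge|I|-|Z|=|K|-|J|-2|Z|\ge|K|-\lambda n\ge\eps|K|/4.\]

Now suppose that $\Gamma$ is bipartite, and let $A,B$ be the classes of $K$, with $|A|\ge|B|$. As $K$ is not $\eps$-small, $|A|>(1+\eps)t_1$. Vertices of $A\setminus A_0$ have degree at most $|B_0|\le\lambda t_2$, so they are low. Vertices of $B\setminus B_0$ have degree at most $|A_0|\le\lambda t_1$, so they are not high. Therefore
\begin{equation}\label{eq:side}
L(A)-H(B)\ge|A|-|A_0|-|B_0|\ge|A|-\lambda t_1\ge\eps|A|/4\ge \eps|K|/8.
\end{equation}
It remains to check that $L(B)\ge H(A)$. If $|B|\le(1+\eps)t_1$, then $H(A)=0$. Otherwise, the argument for~\eqref{eq:side} applies with $A$ and $B$ exchanged and gives $L(B)-H(A)\ge\eps|B|/4$.
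\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume $\eps\le1$. Let $\mu=\eps/4$ and $\eta\ll\eps$. Apply Lemma~\ref{lem:onecolour}, with $\mu$ in place of $\eps$, to each colour class. This deletes at most $2\eta n|G|$ edges and gives sets $W_{\rm red}$ and $W_{\rm blue}$. From now on, degrees are measured after this deletion, and low and high are defined using $\mu$. Let $L_{\rm red}$ be the number of vertices of $W_{\rm red}$ which are low in red. Let $H_{\rm red}$ be the number of vertices of $G$ which are high in red, noting that they all lie in $W_{\rm red}$. Define $L_{\rm blue}$ and $H_{\rm blue}$ in the same way.

Let $X$ be the set of vertices which lost more than $\mu n$ edges, so that $|X|\le4\eta|G|/\mu$. If a vertex outside $X$ is low in one colour, then its degree in the other colour is at least
\[(t_1+2t_2+\eps n)-\mu n-(t_2+\mu n)=(1+2\mu)n,\]
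so it is high in that colour. Hence $L_{\rm red}\le H_{\rm blue}+|X|$ and $L_{\rm blue}\le H_{\rm red}+|X|$. Adding these inequalities gives
\[\frac\mu8\big(|W_{\rm red}|+|W_{\rm blue}|\big)\le(L_{\rm red}-H_{\rm red})+(L_{\rm blue}-H_{\rm blue})\le2|X|,\]
and so $|W_{\rm red}|+|W_{\rm blue}|\le64\eta|G|/\mu^2$.

Finally, delete the red edges inside $W_{\rm red}$ and the blue edges inside $W_{\rm blue}$. Every monochromatic component is now $\eps$-small. By Lemma~\ref{lem:greedy}(i), the total number of deleted edges is at most $(2\eta+64\eta/\mu^2)n|G|\le\eps n|G|$.
\end{proof}

For dense host graphs the following form is more convenient.

\begin{corollary}\label{cor:clean}
Let $1/n\ll\alpha\ll\eta\ll\eps,1/C$ and $\Delta(T)\le n^\alpha$. Let $G$ be a blue/red coloured graph with $|G|\le Cn$, $\delta(G)\ge t_1+2t_2+\eps n$ and no monochromatic $T$. Then $G$ has a subgraph $G'$ with $|G'|\ge|G|-\eta n$ and $\delta(G')\ge\delta(G)-\eta n$, all of whose monochromatic components are $\eta$-small.
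\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:structure} with $\eta^2/(8C)$ in place of $\eps$. At most $\eta n/2$ vertices lose more than $\eta n/2$ edges, and we delete them.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

A \emph{paired partition} of a graph is a partition of its vertices into non-empty parts, together with an involution $P\mapsto P^*$ on the parts, such that all neighbours of each vertex of $P$ lie in $P^*$. We allow $P^*=P$, and we call $P^*$ the \emph{partner} of $P$.

Suppose all components of a graph are $\eta$-small. Split each component which has an edge and is bipartite with classes of size at most $(1+\eta)t_1$ into these two classes, and make them partners. Let every other component be one part which is its own partner. We call this the \emph{natural} paired partition. All its parts have at most $(1+\eta)n$ vertices.

\begin{lemma}\label{lem:count}
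Let $G$ be a blue/red coloured graph in which each colour class has a paired partition with all parts of size less than $|G|/m$. Then $\delta(G)\le2|G|/(m+1)$.
\end{lemma}
\begin{proof}
Each partition has at least $m+1$ parts. List the red parts as $P_1,P_2,\dots$ so that the numbers $a_i=|P_i^*|$ are non-increasing. Similarly, list the blue parts as $Q_1,Q_2,\dots$ so that the numbers $b_i=|Q_i^*|$ are non-increasing. Note that $\sum a_i=\sum b_i=|G|$.

For $0\le j\le m$, the $m$ sets $P_1,\dots,P_j,Q_1,\dots,Q_{m-j}$ do not cover $V(G)$. A vertex outside them has degree at most $a_{j+1}+b_{m-j+1}$. Summing over $j$ gives $(m+1)\delta(G)\le2|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We may assume $\eps\le1/2$. By attaching a path to a leaf, we may also assume that $T$ has
\[n=\big\lfloor(1-\eps)\min\{N/m,\,2\delta(G)/3\}\big\rfloor\]
vertices. Then $N\le2(m+1)n$, $\Delta(T)\le n^{2\alpha}$ and $\delta(G)\ge3n/2+\eps n\ge t_1+2t_2+\eps n$.

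Suppose that some colouring of $G$ has no monochromatic $T$, and take $G'$ from Corollary~\ref{cor:clean} with $\eta\ll\eps,1/m$. In the natural paired partitions of the two colour classes of $G'$, each part has size at most $(1+\eta)n<|G'|/m$. But $\delta(G')\ge\delta(G)-\eta n>2|G'|/(m+1)$, contradicting Lemma~\ref{lem:count}.
\end{proof}

For the exact result, we must also fit the vertices outside $G'$ into the partitions.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By extending $T$, we may assume $n=\lceil N/m\rceil$. As $m\ge7$, we have $\delta(G)\ge7n/4+6\eps n$. Suppose that some colouring of $G$ has no monochromatic $T$. Take $G'$ from Corollary~\ref{cor:clean} with $\eta\ll\eps,1/m,1/\Delta$, let $X=V(G)\setminus V(G')$, and consider the natural paired partitions of the colour classes of $G'$.

Each vertex of $G'$ has degree at most $(1+\eta)n$ in each colour, and hence more than $3n/4$ in each colour. In particular, every part has more than $3n/4$ vertices, so there are at most $2m$ parts in each colour.

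\begin{claim}
For each $v\in X$ and each colour, there is at most one part of that colour in which $v$ has at least $\Delta$ neighbours of that colour.
\end{claim}
\begin{proof}[Proof of claim]
Suppose $v$ has at least $\Delta$ red neighbours in each of two red parts $P$ and $P'$. Choose $z\in V(T)$ so that each component of $T-z$ has at most $n/2$ vertices. Note that any numbers in $[0,n/2]$ can be given signs, one at a time, so that their signed sum has absolute value at most $n/2$.

If $P'\ne P^*$, then $P$ and $P'$ lie in different red components of $G'$. Apply the observation to the orders of the components of $T-z$. This divides them into two forests with at most $3n/4$ vertices each, and we assign one forest to each of the two red components.

If $P'=P^*$, apply the observation instead to the differences between the class sizes of the components of $T-z$. This gives a proper two-colouring of $T-z$ which uses each colour at most $3n/4$ times, and we assign one colour to $P$ and the other to $P'$.

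In both cases, map $z$ to $v$, and map the neighbours of $z$ to distinct red neighbours of $v$ in $P$ or $P'$, according to the assignment. All red degrees in $G'$ exceed $3n/4$, so this extends greedily to a red copy of $T$, a contradiction.
\end{proof}

For each $v\in X$ and each colour, choose the part $P$ of that colour in which $v$ has the most neighbours of that colour. Add to $G'$ the edges of that colour from $v$ to $P$, and add $v$ to the part $P^*$. Doing this simultaneously for all $v\in X$ gives a spanning subgraph $G''\subset G$, with a paired partition in each colour.

By the claim, each $v\in X$ loses at most $|X|+4m\Delta\le2\eta n$ of its edges in $G$. Hence $\delta(G'')\ge\delta(G)-2\eta n>2N/(m+1)$. All parts have size at most $(1+2\eta)n$, so all degrees in each colour of $G''$ still exceed $3n/4$.

By Lemma~\ref{lem:count}, some part $P$ has at least $\lceil N/m\rceil=n$ vertices. A part which is not its own partner has at most $(1+\eta)t_1+\eta n<n$ vertices, since $t_2\ge(n-1)/\Delta$. Thus $P^*=P$. Any $n$ vertices of $P$ therefore induce, in the colour of $P$, a graph of minimum degree at least $3n/4-2\eta n$. This graph contains $T$ by Theorem~\ref{thm:KSS}, a contradiction.
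\end{proof}

To prove Theorem~\ref{thm:colour}, we view each vertex as an edge joining its red component to its blue component. This duality is familiar from the study of monochromatic components, where it is combined with K\H{o}nig's theorem (see~\cite{BG}). We handle the deleted edges by first splitting the vertices at random.

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
We may assume $\eps\le1$. Choose an integer $M$ and a constant $\eta$ with $1/n\ll\eta\ll1/M\ll\eps$. Let $\rho=\max\{2t_1,t_1+2t_2\}$ and $k=\lfloor(1+\eps/2)\rho\rfloor$. Then $\rho\ge n$, and $k\le(1+\eps)R(T)$ by~\eqref{eq:burr}.

Fix a colouring of $G$ with no monochromatic $T$. Repeatedly remove vertices of degree less than $k$, and let $G_0$ be what remains. A proper $k$-colouring of any induced subgraph of $G_0$ extends greedily to the removed vertices, taken in reverse order. So it suffices to find a set $X$ of at most $\eps|G_0|$ vertices with $\chi(G_0-X)\le k$, and we may assume that $G_0$ is non-empty.

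As $\delta(G_0)\ge k\ge t_1+2t_2+\eta n$, Theorem~\ref{thm:structure} gives a set $D$ of at most $\eta n|G_0|$ edges such that every monochromatic component of $G_0-D$ is $\eta$-small. Each such component has at most $(1+\eta)\rho$ vertices.

Let $s=\lfloor k/M\rfloor$, so that $s\ge n/M$ and $(1+\eta)\rho/s\le(1-\eps/4)M$. Place each vertex of $G_0$ independently and uniformly at random in one of $s$ groups. Put $v$ in $X$ if an edge of $D$ joins it to a vertex in its own group, or if its red or its blue component in $G_0-D$ contains at least $M$ other vertices of its group.

For each colour, the number of these other vertices is binomial with mean at most $(1-\eps/4)M$. By Chebyshev's inequality, it is at least $M$ with probability at most $16/(\eps^2M)$. Therefore
\[\mathbb E|X|\le\frac{2|D|}{s}+\frac{32|G_0|}{\eps^2M}\le\Big(2\eta M+\frac{32}{\eps^2M}\Big)|G_0|\le\eps|G_0|.\]
Fix an outcome with $|X|\le\eps|G_0|$.

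For each group, form a bipartite multigraph whose two classes are the red components and the blue components of $G_0-D$. For every vertex $v\notin X$ in the group, add an edge between the two components containing $v$. This multigraph has maximum degree at most $M$, so it has a proper $M$-edge-colouring by K\H{o}nig's theorem. Two adjacent vertices of the group outside $X$ are joined by an edge not in $D$, so they share a component and receive different colours. Using a separate set of $M$ colours for each group gives $\chi(G_0-X)\le sM\le k$.
\end{proof}

\section{A logarithmic lower bound}\label{sec:log}

Complete ternary trees cannot be cut into two nearly equal parts by deleting few edges. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi~\cite{CLNS} used this to show that a logarithmic term is needed in the Dirac threshold for spanning trees. We apply the same idea to one bipartition class.

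\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $h$ be large, and let $T$ be the complete ternary tree of height $h$, with its leaves at height $0$. Its larger class $S_1$ consists of the vertices of even height, and $t_2\le t_1/3$. Thus $N=2t_1-1$. Let $s=\lfloor h/70\rfloor$.

Take disjoint sets $A$ and $B$ of sizes $t_1$ and $t_1-1$, and split them as evenly as possible as $A=A_1\cup A_2$ and $B=B_1\cup B_2$. Let $S$ consist of $s$ vertices from each of these four sets. Make $A$ and $B$ blue cliques. Add in red all edges between $A_1$ and $B_1$, all edges between $A_2$ and $B_2$, and all edges between $A$ and $B$ which meet $S$. Call the resulting graph $G$. As $n<3^{h+1}$ and $h$ is large,
\[\delta(G)\ge3N/4+s-2\ge3N/4+(\ln n)/100.\]

The blue components have fewer than $n$ vertices, so it suffices to rule out a red copy of $T$. Suppose there is one. The red graph is bipartite and $|B|<t_1$, so $S_1$ is mapped onto $A$. Let $U$ be the set of vertices of $T$ mapped into $A_1\cup B_1$. Then $|U\cap S_1|=|A_1|$.

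The image of each edge of $T$ leaving $U$ meets $S$, so there are at most $16s$ such edges. Hence the indicator function of $U$ is a signed sum of the indicator functions of $r\le16s+1<h/4$ complete subtrees: one below each edge leaving $U$, and possibly $T$ itself. Let $j_1,\dots,j_r$ be their heights.

A complete subtree of height $j$ contains $w_j=3^j+3^{j-2}+\cdots$ vertices of $S_1$, and $|8w_j/9-3^j|\le1/3$. Since $\sum_i\pm w_{j_i}=|A_1|$, and $|A_1|$ is within $1/2$ of $w_h/2$, we obtain
\[\Big|\frac{3^h}2-\sum_{i=1}^r\pm3^{j_i}\Big|\le\frac r3+1\le h.\]
For each integer $j$ with $h/2\le j\le h$, the number $3^h/2$ is at distance $3^j/2$ from the nearest multiple of $3^j$. Therefore
\[\sum_{i:\,j_i<j}3^{j_i-j}\ge\frac12-\frac h{3^j}\ge\frac14.\]
Sum this over all such $j$. Each $i$ contributes at most $1/3+1/9+\dots=1/2$, so $r/2\ge h/8$. This contradicts $r<h/4$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

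\paragraph*{Exact results.}
Our proof of Theorem~\ref{thm:exact} needs $m\ge7$ so that the greedy embedding in the claim succeeds. We expect the theorem to hold for all $m\ge3$. It is false for $m=2$, by the second colouring in the introduction. In view of Theorem~\ref{thm:log}, the question from~\cite{KPS} could be amended as follows.

\begin{question}
Is there, for each $\Delta$, a constant $C$ such that $G\to T$ whenever $T$ is an $n$-vertex tree with $\Delta(T)\le\Delta$, $|G|=R(T)$ and $\delta(G)\ge3|G|/4+C\log n$?
\end{question}

\paragraph*{Chromatic number.}
When $|G|=O(n)$, the set $X$ in Theorem~\ref{thm:colour} can be given new colours at negligible cost. We have not been able to remove $X$ for graphs of arbitrary order.

\begin{question}
Let $T$ be a sufficiently large tree of bounded degree. Is every graph with chromatic number at least $R(T)$ Ramsey for $T$?
\end{question}

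\paragraph*{Individual trees.}
The function $g$ describes the worst trees of each order. For a given tree and minimum degree above $t_1+2t_2$, Theorem~\ref{thm:structure} reduces the asymptotic problem to maximising the minimum degree of an $N$-vertex colouring with small components. It would be interesting to solve this optimisation problem for every ratio $t_1/t_2$.

\end{document}
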